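\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\Q}{\mathcal Q_\gamma}
\newcommand{\G}{\mathcal G_\gamma}
\newcommand{\Hp}{\mathcal H_{p,\gamma}(\R^d)}
\newcommand{\Sph}{|\mathbb S^{d-1}|}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{Weighted interpolation inequalities: a level set approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolbeault, Muratori and Nazaret proved that Barenblatt-type profiles are the optimal functions of a family of Caffarelli--Kohn--Nirenberg inequalities with weight $|x|^{-\gamma}$, provided $\gamma>0$ is small. We give a short proof which covers every admissible $\gamma$ and includes the equality case. The length of the gradient is tested against a suitable function of the height. The result then follows from the Euclidean isoperimetric inequality, the arithmetic-geometric mean inequality and the Cauchy--Schwarz inequality, each used once. The proof needs no compactness, no elliptic theory and no P\'olya--Szeg\H o principle, and it assumes neither the radial nor the unweighted case.
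\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

We consider the \emph{Caffarelli--Kohn--Nirenberg inequalities}~\cite{CKN}
\begin{equation}\label{CKN}
\nrm w{2p,\gamma}\le\C_\gamma\,\nrm{\nabla w}2^\vartheta\,\nrm w{p+1,\gamma}^{1-\vartheta}\quad\forall\,w\in C_c^\infty(\R^d)
\end{equation}
in the range
\begin{equation}\label{parameters}
d\ge3\,,\quad 0<\gamma<2\,,\quad 1<p<\frac{d-\gamma}{d-2}\,.
\end{equation}
Here $\nrm\cdot2$ is the usual norm of $\mathrm L^2(\R^d)$,
\[
\nrm w{q,\gamma}^q:=\int_{\R^d}|w|^q\,|x|^{-\gamma}\,dx\quad\mbox{and}\quad\vartheta:=\frac{(d-\gamma)\,(p-1)}{p\,\big(d+2-2\,\gamma-p\,(d-2)\big)}\,.
\]
With this exponent, the quotient
\[
\Q[w]:=\frac{\nrm{\nabla w}2^\vartheta\,\nrm w{p+1,\gamma}^{1-\vartheta}}{\nrm w{2p,\gamma}}
\]
does not change if $w$ is replaced by $c\,w(\lambda\,\cdot)$ with $c\ne0$ and $\lambda>0$. We write $1/\C_\gamma$ for its infimum on $C_c^\infty(\R^d)\setminus\{0\}$, and $1/\C_\gamma^\star$ for its infimum on the radial functions of this set. The question is whether the two constants agree and are given by the \emph{Barenblatt-type profile}
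\[
w_\star(x):=\big(1+|x|^{2-\gamma}\big)^{-\frac1{p-1}}\,,
\]
as they are for $\gamma=0$ by a theorem of Del Pino and Dolbeault~\cite{DD}. Schwarz symmetrization does not answer it, since it increases both weighted norms, and these stand on opposite sides of~\eqref{CKN}.

\begin{thm}\label{thm:intro}
Let $d\ge3$, $1<p<d/(d-2)$ and $\gamma^\ast:=d-p\,(d-2)$. Then
\[
\C_\gamma=\C_\gamma^\star=1/\Q[w_\star]
\]
for every $\gamma\in(0,\gamma^\ast)$, that is, in the whole range~\eqref{parameters}.
\end{thm}

All optimal functions are identified in Theorem~\ref{thm:main}. With a small, non-explicit $\gamma^\ast$, these are the main results of Dolbeault, Muratori and Nazaret~\cite{DMN}, who deduce from them a decay rate for the relative entropy along a weighted fast diffusion flow. The whole range was reached by Dolbeault, Esteban, Loss and Muratori~\cite{DELM}. The statements are therefore known, and our contribution is the proof.

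\medskip We work in the space $\Hp$ of the real-valued functions $w$ such that $\nrm w{p+1,\gamma}$ is finite and the distributional gradient $\nabla w$ is in $\mathrm L^2(\R^d)$. The argument applies directly to an arbitrary nonnegative, nontrivial $w\in\Hp$, and goes as follows.
\begin{enumerate}
\item By the invariances of $\Q$, we arrange that $\nrm w{2p,\gamma}$ and $\nrm{\nabla w}2$ take the same values as for $w_\star$. It remains to compare the norms $\nrm\cdot{p+1,\gamma}$. The notation is set up in Section~\ref{sec:prelim}.

\item For any function $\phi\ge0$, isoperimetry bounds $\int_{\R^d}\phi(w)\,|\nabla w|\,|x|^{-\gamma/2}\,dx$ from below in terms of the weighted volumes of the sets $\{w>t\}$. This is done in Section~\ref{sec:level}.

\item In Section~\ref{sec:proof} we take $\phi(t)=t^p\,r(t)^{1-\gamma/2}$, where the radius $r(t)$ is defined by
\begin{equation}\label{choice}
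\int_{\{|x|<r(t)\}}w_\star^{2p}\,|x|^{-\gamma}\,dx=\int_{\{w>t\}}w^{2p}\,|x|^{-\gamma}\,dx\,.
\end{equation}
The arithmetic-geometric mean inequality on one side of the bound, and the Cauchy--Schwarz inequality on the other side, give $\nrm w{p+1,\gamma}\ge\nrm{w_\star}{p+1,\gamma}$. The equality case is read off from the same chain of inequalities.
\end{enumerate}

\medskip Let us compare this with earlier work. The proof in~\cite{DMN} starts from~\cite{DD} and combines elliptic estimates, concentration-compactness as $\gamma\to0$, a selection principle for the translations, a spectral gap and a uniqueness theorem for radial solutions. The proof in~\cite{DELM} extends the \emph{carr\'e du champ} method of~\cite{DEL}. It yields more than we do, as it allows a weight on the gradient and classifies the positive critical points. It requires the existence of an optimal function, a Bochner-type computation on $\R^d$ and on the sphere, and regularity and decay estimates to dispose of the boundary terms.

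Our two ingredients are borrowed. Lemma~\ref{lem:level} is an integrated form of a weighted isoperimetric inequality of Chiba and Horiuchi~\cite{CH}, whose equality case is due to Alvino, Brock, Chiacchio, Mercaldo and Posteraro~\cite[Section~5.2]{ABCMP}. We prove it in full, by the change of variables used in~\cite{ABCMP}; see~\cite{LL} for other uses of such maps. The combination of a monotone transport with the arithmetic-geometric mean and Cauchy--Schwarz inequalities is due to Cordero-Erausquin, Nazaret and Villani~\cite{CNV}. It has been used on the half-line in~\cite{CFMP}, and with weights in~\cite{BDK}.

Since Talenti~\cite{Tal}, the usual way from isoperimetry to a sharp inequality has been to prove a P\'olya--Szeg\H o principle and then to solve the radial problem. It is followed in~\cite{ABCMP} and in the recent work of Fan, Li and Zhang~\cite{FLZ} for Caffarelli--Kohn--Nirenberg inequalities without interpolation term, and in~\cite{BK} for Gagliardo--Nirenberg inequalities on manifolds. It could be followed for~\eqref{CKN} too. One would then need the Sobolev regularity of the rearranged function, the comparison of the Dirichlet integrals with its equality case, and the sharp radial inequality with its equality case. We return instead to the textbook way of deriving an $\mathrm L^2$ inequality from an $\mathrm L^1$ inequality, in which $\phi$ is a power and the best constant is lost, and we observe that nothing is lost with the choice~\eqref{choice}. To our knowledge this observation is new. The rearranged function is never differentiated, and the only integration by parts concerns the explicit function $w_\star$.

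%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:prelim}

\subsection{Scalings and a stronger statement}

The result that we actually prove is the following.

\begin{thm}\label{thm:main}
Assume~\eqref{parameters}. For any $w\in\Hp\setminus\{0\}$, the norm $\nrm w{2p,\gamma}$ is finite and $\Q[w]\ge\Q[w_\star]$. Equality holds if and only if $w=c\,w_\star(\lambda\,\cdot)$ for some $c\ne0$ and $\lambda>0$.
\end{thm}

Theorem~\ref{thm:intro} follows, because $w_\star$ is a limit, in the three norms, of radial functions in $C_c^\infty(\R^d)$: mollify $(w_\star-\varepsilon)_+$ with a radial kernel and let $\varepsilon\to0$.

In~\cite[Theorem~2.1]{DMN} the optimal functions are described in terms of the energy
\[
\G[w]:=\tfrac12\,\nrm{\nabla w}2^2+\tfrac1{p+1}\,\nrm w{p+1,\gamma}^{p+1}\,.
\]
We recover this formulation by the scaling argument of~\cite{DMN}. It plays no role in the proof of Theorem~\ref{thm:main}. Let
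\[
\eta:=d-\gamma-p\,(d-2)>0\quad\mbox{and}\quad\theta:=\frac{\eta+2-\gamma}{\eta+p\,(2-\gamma)}\in(0,1)\,.
\]

\begin{cor}
Assume~\eqref{parameters}. For any $M>0$, $\G$ has exactly one nonnegative minimizer in $\Hp$ under the constraint $\nrm w{2p,\gamma}^{2p}=M$. The minimum is $\mathsf J_\gamma\,M^\theta$, with $\mathsf J_\gamma>0$ independent of $M$. If $M=(2\,p\,\theta\,\mathsf J_\gamma)^{1/(1-\theta)}$, the minimizer solves $-\Delta w+|x|^{-\gamma}\,(w^p-w^{2p-1})=0$ and is equal to
\[
\Big(\frac{a_\gamma}{b_\gamma+|x|^{2-\gamma}}\Big)^{\frac1{p-1}}\quad\mbox{with}\quad a_\gamma:=\frac{(2-\gamma)\,\eta}{(p-1)^2}\,,\quad b_\gamma:=\frac{\eta^2}{p\,(p-1)^2}\,.
\]
\end{cor}

\begin{proof}
The scaling $w^\lambda:=\lambda^{(d-\gamma)/(2p)}\,w(\lambda\,\cdot)$ preserves the constraint, and multiplies the two terms of $\G$ by $\lambda^{\eta/p}$ and $\lambda^{-(p-1)(d-\gamma)/(2p)}$ respectively. Hence $\lambda\mapsto\G[w^\lambda]$ has a unique minimum point, where its value is $\kappa\,M^\theta\,\Q[w]^{2p\theta}$ for some $\kappa=\kappa(d,p,\gamma)>0$. By Theorem~\ref{thm:main}, the first two claims hold with $\mathsf J_\gamma=\kappa\,\Q[w_\star]^{2p\theta}$, and the minimizer is $w=\big(A/(B+|x|^{2-\gamma})\big)^{1/(p-1)}$ for some $A$, $B>0$. It also minimizes $\G-\mathsf J_\gamma\,\nrm\cdot{2p,\gamma}^{2p\theta}$ without constraint, which gives the equation when $2\,p\,\theta\,\mathsf J_\gamma\,M^{\theta-1}=1$. Finally, a direct computation shows that
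\[
|x|^\gamma\,\Delta w=\frac{a_\gamma}A\,w^p-\frac{a_\gamma^2\,B}{A^2\,b_\gamma}\,w^{2p-1}\,,
\]
so that $A=a_\gamma$ and $B=b_\gamma$.
\end{proof}

\subsection{An artificial dimension}

{}From now on we assume~\eqref{parameters}. As in~\cite{DEL,DELM}, we use the radial variable $s=|x|^\alpha$ and the parameters
\[
\alpha:=1-\frac\gamma2\,,\quad n:=\frac{d-\gamma}\alpha\,,\quad N:=\frac{2\,p}{p-1}\,.
\]
Since $\alpha\,(n-d)=\gamma\,(d-2)/2$ and $\alpha\,(N-n)=\eta/(p-1)$, we have
\[
d<n<N\,.
\]
Let
\[
d\mu:=\frac{d-\gamma}\Sph\,|x|^{-\gamma}\,dx\,,\quad d\nu:=n\,s^{n-1}\,ds\,,\quad\D w:=\frac1\alpha\,|x|^{\gamma/2}\,|\nabla w|\,.
\]
Then $\mu(\{|x|^\alpha<s\})=s^n=\nu((0,s))$, and $\int_{\R^d}(\D w)^2\,d\mu$ is a fixed multiple of $\nrm{\nabla w}2^2$. The profile $w_\star=(1+s^2)^{-1/(p-1)}$ satisfies
\begin{equation}\label{star}
\int_{\R^d}w_\star^{2p}\,d\mu=\int_0^\infty\frac{d\nu}{(1+s^2)^N}\,,\quad\int_{\R^d}w_\star^{p+1}\,d\mu=L\,,\quad\int_{\R^d}(\D w_\star)^2\,d\mu=\frac{4\,K}{(p-1)^2}\,,
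\end{equation}
where
\[
L:=\int_0^\infty\frac{1+s^2}{(1+s^2)^N}\,d\nu\quad\mbox{and}\quad K:=\int_0^\infty\frac{s^2}{(1+s^2)^N}\,d\nu\,.
\]
These integrals are finite because $2\,N-2>n$. Integrating $(1+s^2)^{1-N}\,d(s^n)$ by parts, we find
\begin{equation}\label{LK}
n\,L=2\,(N-1)\,K=2\,\frac{p+1}{p-1}\,K\,.
\end{equation}

\subsection{Coarea formula and isoperimetric inequality}

We use two classical facts, neither of which involves a weight. Here $\Per$ is the Euclidean perimeter, $B_\rho$ is the ball of radius $\rho\ge0$ centered at the origin, and $0\cdot\infty=0$.

\smallskip\noindent\emph{The coarea formula.} If $v\in\mathrm W^{1,1}_{\rm loc}(\R^d)$ is nonnegative and $\phi:[0,\infty)\to[0,\infty]$ is a Borel function, then
\begin{equation}\label{coarea}
\int_{\R^d}\phi(v)\,|\nabla v|\,dy=\int_0^\infty\phi(t)\,\Per(\{v>t\})\,dt\,.
\end{equation}
This is the standard consequence of~\cite[Theorem~3.40]{AFP}, applied on large balls to the truncations of~$v$.

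\smallskip\noindent\emph{The isoperimetric inequality.} If $E\subset\R^d$ has finite perimeter, then $E$ or $\R^d\setminus E$ has finite Lebesgue measure~\cite[Theorem~3.46]{AFP}. In the first case, by~\cite[Theorem~14.1]{Maggi},
\begin{equation}\label{isop}
\Per(E)\ge\Sph\,\rho^{d-1}\quad\mbox{where}\quad|B_\rho|=|E|\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An estimate on the level sets}\label{sec:level}

To a nonnegative function $w\in\Hp$ we associate
\[
R(t):=\mu(\{w>t\})^{1/n}\quad\forall\,t>0\,.
\]
The function $R$ is finite, nonincreasing, right-continuous, and tends to $0$ at infinity.

\begin{lem}\label{lem:level}
For any nonnegative $w\in\Hp$ and any Borel function $\phi:[0,\infty)\to[0,\infty]$,
\[
n\int_0^\infty\phi(t)\,R(t)^{n-1}\,dt\le\int_{\R^d}\phi(w)\,\D w\,d\mu\,.
\]
If the two sides are finite and equal, then $\{w>t\}=\{|x|^\alpha<R(t)\}$ up to a null set, for almost every $t>0$ such that $\phi(t)>0$.
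\end{lem}

\begin{proof}
Define $v(y):=w(x)$, where
\[
y=|x|^{\beta-1}\,x\quad\mbox{and}\quad\beta:=\frac{\alpha\,(n-1)}{d-1}=1-\frac\gamma{2\,(d-1)}\in(0,1)\,.
\]
The differential of $x\mapsto y$ is symmetric. Its eigenvalues are $\beta\,|x|^{\beta-1}$ in the radial direction and $|x|^{\beta-1}$ in the $d-1$ other ones. Hence $dy=\beta\,|x|^{d(\beta-1)}\,dx$ and $\beta\,|x|^{\beta-1}\,|\nabla v(y)|\le|\nabla w(x)|$, so that
\begin{equation}\label{gradient}
|\nabla v|\,dy\le|x|^{-\gamma/2}\,|\nabla w|\,dx=\frac\Sph n\,\D w\,d\mu\,.
\end{equation}
The image $\tilde\mu$ of $\mu$ by this map satisfies $\tilde\mu(B_\rho)=\rho^k$ with $k:=\alpha\,n/\beta=n\,(d-1)/(n-1)$, and $k<d$ because $n>d$. Its density is thus a multiple of $|y|^{k-d}$, a \emph{strictly decreasing} function of $|y|$.

The function $v$ is in $\mathrm W^{1,1}_{\rm loc}(\R^d\setminus\{0\})$. Both $v$ and $\nabla v$ are integrable near the origin, since $v\in\mathrm L^{p+1}(\tilde\mu)$ and by~\eqref{gradient}. As almost every line parallel to a given axis misses the origin, we get $v\in\mathrm W^{1,1}_{\rm loc}(\R^d)$. By~\eqref{coarea} and~\eqref{gradient},
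\begin{equation}\label{perimeters}
n\int_0^\infty\phi(t)\,\frac{\Per(\{v>t\})}\Sph\,dt\le\int_{\R^d}\phi(w)\,\D w\,d\mu\,.
\end{equation}

Let $t>0$ be such that $E:=\{v>t\}$ has finite perimeter. Since $\tilde\mu(E)=R(t)^n$ is finite, $\R^d\setminus E$ has infinite measure for $\tilde\mu$, and hence for the Lebesgue measure, the density being bounded outside $B_1$. Therefore $|E|=|B_\rho|$ for some finite $\rho$. The sets $E\setminus B_\rho$ and $B_\rho\setminus E$ have the same Lebesgue measure, and the density of $\tilde\mu$ is smaller at any point of the first one than at any point of the second one. It follows that $R(t)^n=\tilde\mu(E)\le\tilde\mu(B_\rho)=\rho^k$, with equality only if $E=B_\rho$ up to a null set. Together with~\eqref{isop}, this gives
\[
R(t)^{n-1}\le\rho^{d-1}\le\frac{\Per(\{v>t\})}\Sph\,.
\]
Inserting this bound in~\eqref{perimeters} proves the inequality. In the equality case, for almost every $t$ with $\phi(t)>0$, the perimeter is finite and the last three quantities agree. Then $\{w>t\}$ is, up to a null set, a centered ball of $\mu$-measure $R(t)^n$.
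\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal functions are Barenblatt profiles for all $\gamma$}\label{sec:proof}

\noindent\textbf{\emph{Proof of Theorem~\ref{thm:main}.}}
We begin with three reductions. We may assume that $w\ge0$. Indeed $\Q[\,|w|\,]=\Q[w]$, and if $|w|=c\,w_\star(\lambda\,\cdot)$, then $w/|w|$ is in $\mathrm H^1_{\rm loc}(\R^d)$ with values $\pm1$, hence constant. We may also assume that $\nrm w{2p,\gamma}$ is finite. This holds for the truncations $\min\{w,j\}$ because $2\,p>p+1$, and the inequality for these functions bounds their norms $\nrm\cdot{2p,\gamma}$ independently of $j$. Finally, replacing $w$ by $c\,w(\lambda\,\cdot)$ with $c>0$ multiplies the positive numbers $\nrm w{2p,\gamma}$ and $\nrm{\nabla w}2$ by $c\,\lambda^{-(d-\gamma)/(2p)}$ and $c\,\lambda^{-(d-2)/2}$. The two exponents differ, so we may assume that
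\begin{equation}\label{normalization}
\nrm w{2p,\gamma}=\nrm{w_\star}{2p,\gamma}\quad\mbox{and}\quad\nrm{\nabla w}2=\nrm{\nabla w_\star}2\,.
\end{equation}
We have to show that $\int_{\R^d}w^{p+1}\,d\mu\ge L$, with equality only if $w=w_\star$. This takes three steps.

\medskip\noindent\textbf{First step.} \emph{Choice of the function $\phi$.}

Let $u(s):=\inf\{t>0:R(t)\le s\}$ be the nonincreasing rearrangement of $w$. For $s$, $t>0$,
\begin{equation}\label{inverse}
u(s)>t\quad\Longleftrightarrow\quad s<R(t)\,.
\end{equation}
Thus $u$ is positive exactly on the interval $I:=(0,s_0)$, where $s_0:=\sup R\in(0,\infty]$. Moreover $\nu(\{u>t\})=\mu(\{w>t\})$, so that $\int_{\R^d}F(w)\,d\mu=\int_IF(u)\,d\nu$ for any Borel function $F\ge0$ with $F(0)=0$.

By~\eqref{star} and~\eqref{normalization}, the measures $u^{2p}\,d\nu$ and $(1+s^2)^{-N}\,d\nu$ have the same mass. The relation
\begin{equation}\label{T}
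\int_0^{T(s)}\frac{d\nu(\tau)}{(1+\tau^2)^N}=\int_0^su^{2p}\,d\nu
\end{equation}
therefore defines an increasing homeomorphism $T:[0,s_0]\to[0,\infty]$. It is locally Lipschitz in $I$, where $u$ is locally bounded. It maps the first measure onto the second one, whence
\begin{equation}\label{moments}
\int_Iu^{2p}\,T^2\,d\nu=K\quad\mbox{and}\quad\int_Iu^{2p}\,(1+T^2)\,d\nu=L\,.
\end{equation}
We set $\phi(0):=0$ and
\[
\phi(t):=t^p\,T(R(t))\quad\forall\,t>0\,.
\]
Taking $t=u(s)$ in~\eqref{inverse} shows that $R(u(s))\le s$ on $I$. Consequently,
\begin{equation}\label{phi}
\int_{\R^d}\phi(w)^2\,d\mu=\int_Iu^{2p}\,T(R(u))^2\,d\nu\le\int_Iu^{2p}\,T^2\,d\nu=K\,.
\end{equation}

\medskip\noindent\textbf{Second step.} \emph{The inequality $\int_{\R^d}w^{p+1}\,d\mu\ge L$ holds.}

Differentiating~\eqref{T} and using $2\,p=(p-1)\,N$, we get
\begin{equation}\label{jacobian}
\big(u^{p-1}\,(1+T^2)\big)^N=T'\,\Big(\frac Ts\Big)^{n-1}\quad\mbox{a.e.\ in }I\,.
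\end{equation}
The arithmetic-geometric mean inequality for the three numbers $T'$, $T/s$ and $1$, with the positive weights $1/N$, $(n-1)/N$ and $(N-n)/N$, gives
\begin{equation}\label{AMGM}
N\,u^{p-1}\,(1+T^2)-(N-n)\le T'+(n-1)\,\frac Ts=s^{1-n}\,\big(s^{n-1}\,T\big)'\,,
\end{equation}
with equality only where $T'=T/s=1$. We multiply by $u^{p+1}$ and integrate on $I$ with respect to~$\nu$. On the left we use~\eqref{moments}. On the right we write $u(s)^{p+1}=(p+1)\int_0^\infty t^p\,\mathbf 1_{\{s<R(t)\}}\,dt$, by~\eqref{inverse}, and apply Tonelli's theorem. This yields the first two lines of
\begin{equation}\label{chain}
\begin{aligned}
N\,L-(N-n)\int_{\R^d}w^{p+1}\,d\mu&\le n\int_Iu^{p+1}\,\big(s^{n-1}\,T\big)'\,ds\\
&=(p+1)\,n\int_0^\infty\phi(t)\,R(t)^{n-1}\,dt\\
&\le(p+1)\int_{\R^d}\phi(w)\,\D w\,d\mu\\
&\le(p+1)\,\sqrt K\;\frac{2\,\sqrt K}{p-1}=n\,L\,.
\end{aligned}
\end{equation}
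The third line is Lemma~\ref{lem:level}. The fourth one is the Cauchy--Schwarz inequality combined with~\eqref{phi}, \eqref{normalization} and~\eqref{star}, followed by~\eqref{LK}. Since $N>n$, we conclude that $\int_{\R^d}w^{p+1}\,d\mu\ge L$.

\medskip\noindent\textbf{Third step.} \emph{If $\int_{\R^d}w^{p+1}\,d\mu=L$, then $w=w_\star$.}

In this case all terms in~\eqref{chain} are equal to $n\,L$. Equality holds almost everywhere in~\eqref{AMGM}, so $T(s)=s$ on $I$. Hence $s_0=\infty$, and $u(s)=(1+s^2)^{-1/(p-1)}$ almost everywhere by~\eqref{jacobian}.

Equality also holds in Lemma~\ref{lem:level}. If $R(t)>0$ then $\phi(t)>0$, and if $R(t)=0$ then $\{w>t\}$ is a null set. Therefore $\{w>t\}=\{|x|^\alpha<R(t)\}$ up to a null set, for almost every $t>0$. By Fubini's theorem and~\eqref{inverse},
\[
w(x)=\int_0^\infty\mathbf 1_{\{w(x)>t\}}\,dt=\int_0^\infty\mathbf 1_{\{|x|^\alpha<R(t)\}}\,dt=u(|x|^\alpha)=w_\star(x)
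\]
for almost every $x\in\R^d$. Conversely, all functions $c\,w_\star(\lambda\,\cdot)$ achieve equality, by the invariances of~$\Q$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}\small

\bibitem{ABCMP} A.~Alvino, F.~Brock, F.~Chiacchio, A.~Mercaldo, M.R.~Posteraro, \emph{Some isoperimetric inequalities on $\R^N$ with respect to weights $|x|^\alpha$}, J. Math. Anal. Appl. \textbf{451} (2017), 280--318.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BDK} Z.M.~Balogh, S.~Don, A.~Krist\'aly, \emph{Weighted Gagliardo--Nirenberg inequalities via optimal transport theory and applications}, SIAM J. Math. Anal. \textbf{57} (2025); arXiv:2205.09051.

\bibitem{BK} Z.M.~Balogh, A.~Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. \textbf{385} (2023), 1747--1773.

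\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. \textbf{53} (1984), 259--275.

\bibitem{CH} N.~Chiba, T.~Horiuchi, \emph{On radial symmetry and its breaking in the Caffarelli--Kohn--Nirenberg type inequalities for $p=1$}, Math. J. Ibaraki Univ. \textbf{47} (2015), 49--63.

\bibitem{CFMP} A.~Cianchi, N.~Fusco, F.~Maggi, A.~Pratelli, \emph{The sharp Sobolev inequality in quantitative form}, J. Eur. Math. Soc. \textbf{11} (2009), 1105--1139.

\bibitem{CNV} D.~Cordero-Erausquin, B.~Nazaret, C.~Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem{DD} M.~Del Pino, J.~Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. \textbf{81} (2002), 847--875.

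\bibitem{DEL} J.~Dolbeault, M.J.~Esteban, M.~Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. \textbf{206} (2016), 397--440.

\bibitem{DELM} J.~Dolbeault, M.J.~Esteban, M.~Loss, M.~Muratori, \emph{Symmetry for extremal functions in subcritical Caffarelli--Kohn--Nirenberg inequalities}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 133--154.

\bibitem{DMN} J.~Dolbeault, M.~Muratori, B.~Nazaret, \emph{Weighted interpolation inequalities: a perturbation approach}, Math. Ann. \textbf{369} (2017), 1237--1270.

\bibitem{FLZ} S.~Fan, G.-D.~Li, J.~Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality}, preprint, arXiv:2611.38792 (2026).

\bibitem{LL} N.~Lam, G.~Lu, \emph{Sharp constants and optimizers for a class of Caffarelli--Kohn--Nirenberg inequalities}, Adv. Nonlinear Stud. \textbf{17} (2017), 457--480.

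\bibitem{Maggi} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Tal} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

\end{thebibliography}
\end{document}
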